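\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\R}{\mathsf R}
\newcommand{\A}{\mathsf A}
\newcommand{\J}{\mathsf J}
\newcommand{\LL}{\mathsf L}
\newcommand{\M}{\mathsf M}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\logR}{\mathsf{logR}}
\newcommand{\logCH}{\mathsf{logCH}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\sPP}{\mathsf{sPP}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\mom}{\mathsf{mom}}

\title{Relations in the logarithmic tautological rings\\ of the moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

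\begin{document}
\maketitle

\begin{abstract}
We find all relations among decorated log strata classes, on $\Mbar_{g,n}$ for every $g$ and $n$, and on every smooth normal crossings pair. The log tautological ring is a direct sum of invariants of the ordinary tautological rings of the strata, tensored with multiplicity spaces which depend only on the codimension. In genus 1, it is the algebra of piecewise polynomials modulo three explicit families of quadrics. The comparison map which Pandharipande, Ranganathan, Schmitt and Spelier proved to be bijective in genus 0 is shown to be surjective exactly when $g\le3$ or $(g,n)=(4,0),(4,1)$, and injective exactly when $g=0$ or $(g,n)=(1,1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
The logarithmic Chow ring\footnote{We work over $\mathbb C$, and Chow groups have $\Q$-coefficients. We follow the notation of \cite{PRSS}, except that homological piecewise polynomials are graded by their usual degree.} $\logCH^\star(\Mbar_{g,n})$ is the direct limit of the Chow rings of the log blowups of $\Mbar_{g,n}$. Pandharipande, Ranganathan, Schmitt and Spelier \cite{PRSS} introduced its tautological subring $\logR^\star(\Mbar_{g,n})$, spanned by the decorated log strata classes
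\[
[\Gamma,F,\gamma]=\iota_{\Gamma\star}\big(\gamma\cdot\Psi(F)\big).
\]
Here $\iota_\Gamma:\Mbar_\Gamma\to\Mbar_{g,n}$ is the gluing map of a stable graph, $\gamma\in\R^\star(\Mbar_\Gamma)$ is tautological, and $F\in\PP_\star(\Sigma_\Gamma)$ is a piecewise polynomial on the star
\[
\Sigma_\Gamma=\prod_{v}\Sigma_{g(v),n(v)}\times\RR_{\ge0}^{E(\Gamma)}
\]
which vanishes whenever an edge of $\Gamma$ has length zero. They computed the ring in genus 0 by proving \cite[Theorem 1]{PRSS} that
\[
\mu_{g,n}:\R^\star(\Mbar_{g,n})\otimes_{\sPP^\star(\Sigma_{g,n})}\PP^\star(\Sigma_{g,n})\longrightarrow\logR^\star(\Mbar_{g,n})
\]
is an isomorphism for $g=0$. In positive genus, they showed that the ring can be recovered in principle by iterating the blowup exact sequence. They asked for the kernel of $\mu_{g,n}$, for a presentation in genus 1, and for logarithmic lifts of the ordinary relations \cite[Questions B, C, D]{PRSS}.

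Our aim is to compute $\logR^\star(\Mbar_{g,n})$ in every genus in terms of ordinary tautological rings, and to apply the result to these three questions.

\subsection{Piecewise polynomials on orthants}
For a finite set $I$, let $\A_I$ be the graded algebra of piecewise polynomials on $\RR_{\ge0}^I$, with coordinates $x_i$. Let $\J_I\subset\A_I$ be the ideal of functions vanishing on the boundary. For $T\subset I$, we regard $\A_T$ as a subalgebra of $\A_I$ via the projection. Fix graded subspaces $\LL_I$, compatible with all bijections of finite sets, such that
\begin{equation}\label{defL}
\J_I=\LL_I\oplus\sum_{i\in I}x_i\,(\J_I+\J_{I\setminus i}).
\end{equation}
They exist by averaging over the symmetric groups. For $|I|=0,1,2$, the space $\LL_I$ is respectively $\Q$, zero, and the span of the functions $\min(ax_1,bx_2)$ with $a,b\in\mathbb Z_{>0}$. For $I\neq\emptyset$, it lies in degrees $1,\dots,|I|-1$.

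We write $\J_\Gamma$ and $\LL_\Gamma$ when $I=E(\Gamma)$, and view their elements as functions on $\Sigma_\Gamma$. A contraction $\varphi:\Gamma'\to\Gamma$ of stable graphs has a gluing map $\iota_\varphi:\Mbar_{\Gamma'}\to\Mbar_\Gamma$. Let $x^\varphi$ be the product of the lengths of the contracted edges. Automorphisms count as contractions.

\subsection{Results for the moduli spaces of curves}

\begin{theorem}\label{main}
For all stable $(g,n)$, the following hold.
\begin{enumerate}
\item[(i)] $\logR^\star(\Mbar_{g,n})$ is the quotient of $\bigoplus_\Gamma\J_\Gamma\otimes\R^\star(\Mbar_\Gamma)$ by the span of the relations
\begin{align}
[\Gamma,x_ef,\gamma]&=[\Gamma,f,(-\psi_h-\psi_{h'})\gamma]&&\text{for an edge }e=(h,h'),\tag{N}\\
[\Gamma',x^\varphi f,\gamma']&=[\Gamma,f,\iota_{\varphi\star}\gamma']&&\text{for a contraction }\varphi:\Gamma'\to\Gamma,\tag{G}
\end{align}
where $f\in\J_\Gamma$.
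\item[(ii)] The map $f\otimes\gamma\mapsto[\Gamma,f,\gamma]$ is an isomorphism of graded $\R^\star(\Mbar_{g,n})$-modules
\[
\bigoplus_\Gamma\big(\LL_\Gamma\otimes\R^\star(\Mbar_\Gamma)\big)^{\Aut(\Gamma)}\ \stackrel\sim\longrightarrow\ \logR^\star(\Mbar_{g,n}).
\]
\end{enumerate}
\end{theorem}

The product formula of \cite[Section 4.4]{PRSS} preserves the generators in (i), so (i) also determines the ring structure.

\vspace{8pt}
\noindent$\bullet$ {\bf Lifts of relations.}
Let $\mathcal P_\Gamma$ be the kernel of $\mathsf S_\Gamma^\star=\bigotimes_v\mathsf S^\star_{g(v),n(v)}\to\R^\star(\Mbar_\Gamma)$, where $\mathsf S^\star_{g,n}$ is the strata algebra. The tropical pushforward $\varphi_\star$ satisfies the projection formula
\begin{equation}
[\Gamma,\varphi_\star F,\gamma]=[\Gamma',F,\iota_\varphi^\star\gamma].\tag{T}
\end{equation}

\begin{theorem}\label{relations}
\begin{enumerate}
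\item[(i)] The kernel of $\mathsf{logS}^\star_{g,n}\to\logR^\star(\Mbar_{g,n})$ is spanned by (G), (T), and the elements $F\otimes\rho$ with $F\in\PP_\star(\Sigma_\Gamma)$ and $\rho\in\mathcal P_\Gamma$.
\item[(ii)] If $\Gamma$ has an edge, there is an explicit linear map $\Theta:\mathsf S^\star_\Gamma\to\mathsf S^\star_{g',n'}$, with $g'\le g$ and $n'\le6g-4+3n$, such that $\mathcal P_\Gamma=\Theta^{-1}(\mathcal P_{g',n'})$.
\item[(iii)] If $g\le3$, then $\mathcal P_\Gamma$ is generated by the relations on the vertices.
\end{enumerate}
\end{theorem}

Part (i) answers Question D in the following sense. Each ordinary relation on a stratum, for instance one of Pixton's, has the canonical lifts $F\otimes\rho$. Up to the formal identities (G) and (T), the lifts of all ordinary relations span all logarithmic relations, including those coming from log double ramification cycles \cite{HMPPS}. By (ii), relations on finitely many single moduli spaces suffice, whereas \cite[Theorem 21]{PRSS} needs relations on products or a K\"unneth hypothesis.

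We do not determine the ordinary relations. Pixton's set is incomplete in cohomology \cite{CKPPPS}, and a counterexample in Chow has been announced \cite{OpenAI}; our statements do not depend on its completeness. We also leave open whether (iii) holds for $g\ge4$. It should not be expected in general, see \cite{CKPPPS,Cand}.

\vspace{8pt}
\noindent$\bullet$ {\bf Genus 1.}
The \emph{core} of a tropical curve of genus 1 is its vertex of genus 1 or its unique cycle. Let $\ell$ be the length of the core. For markings $i\ne j$, consider the paths from $i$ and $j$ to the core. Let $d_{ij}$ be the length of their common part, and let $m_{ij}\le\ell/2$ be the distance between their endpoints. Put
\[
w_{ij}=\ell+12d_{ij}-6m_{ij},\qquad Z_{ij}=\{d_{ij}=0,\ \ell=2m_{ij}\}\subset\Sigma_{1,n}.
\]
Getzler's relation \cite{Getzler} is a combination of codimension 2 strata of $\Mbar_{1,4}$, and so defines $\mathsf G\in\sPP^2(\Sigma_{1,4})$. For a set $S$ of four markings, let $\mathsf G_S$ be its pullback to $\Sigma_{1,n}$.

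\begin{theorem}\label{genusone}
For $n\ge1$, we have $\logR^\star(\Mbar_{1,n})=\PP^\star(\Sigma_{1,n})/\mathcal I$, where $\mathcal I$ is generated by the quadrics
\begin{enumerate}
\item[(a)] $f\cdot\ell$, for $f$ piecewise linear and zero on $\{\ell=0\}$,
\item[(b)] $f\cdot w_{ij}$, for $f$ piecewise linear and zero on $Z_{ij}$,
\item[(c)] $\mathsf G_S$, for $|S|=4$.
\end{enumerate}
The kernel of $\mu_{1,n}$ is generated by (a) and (b). For $n\ge2$, the ideal $\mathcal I$ is not finitely generated.
\end{theorem}

This answers Question C.

\vspace{8pt}
\noindent$\bullet$ {\bf The map $\mu_{g,n}$.}
Each graph gives a homomorphism of finite dimensional algebras
\[
\mu_\Gamma:\ \R^\star(\Mbar_{g,n})\otimes_{\sPP^\star(\Sigma_{g,n})}\sPP^\star(\Sigma_\Gamma)\longrightarrow\R^\star(\Mbar_\Gamma),\qquad a\otimes\theta\mapsto\iota_\Gamma^\star a\cdot\Phi_\Gamma(\theta),
\]
where $\Phi_\Gamma$ is the usual map from strict piecewise polynomials to Chow classes. These finitely many maps answer Question B.

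\begin{theorem}\label{mu}
We have
\[
\ker\mu_{g,n}\cong\bigoplus_\Gamma(\LL_\Gamma\otimes\ker\mu_\Gamma)^{\Aut(\Gamma)},\qquad
\operatorname{coker}\mu_{g,n}\cong\bigoplus_\Gamma(\LL_\Gamma\otimes\operatorname{coker}\mu_\Gamma)^{\Aut(\Gamma)}.
\]
The map $\mu_{g,n}$ is injective if and only if $g=0$ or $(g,n)=(1,1)$. It is surjective if and only if $g\le3$, or $g=4$ and $n\le1$. A nonzero kernel or cokernel is infinite dimensional already in degree 2.
\end{theorem}

Previously, surjectivity was known for $g\le1$ and its failure for $g\ge7$, and injectivity was known to fail for $g=1$, $n\ge3$ \cite[Propositions 8, 19, 20]{PRSS}.

\subsection{Arbitrary normal crossings pairs}
Let $X$ be a connected smooth Deligne--Mumford stack of finite type with a normal crossings divisor $D$ and cone stack $\Sigma$, as in \cite[Section 4]{PRSS}. A cone $\sigma$ of dimension $|\sigma|$ has a monodromy torsor $P_\sigma\to X$, whose normal bundle is a sum of line bundles indexed by the set $\sigma(1)$ of rays. Let $\nu_i$ be their first Chern classes, and write $\J_\sigma,\LL_\sigma$ when $I=\sigma(1)$. A morphism $\varphi:\sigma\to\tau$ gives $\iota_\varphi:P_\tau\to P_\sigma$. Let $x^\varphi$ be the product of the coordinates of $\tau$ which do not come from $\sigma$.

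For $f\in\J_\sigma$ and $\alpha\in\logCH^\star(X,D)$, the \emph{moment} $\mom_f(\alpha)\in\CH^\star(P_\sigma)$ is the pushforward of $\alpha\cdot\Psi(f)$ to $P_\sigma$.

\begin{theorem}\label{general}
Let $\R$ be a tautological system on $(X,D)$.
\begin{enumerate}
\item[(i)] $\logR^\star(X,D)$ is the quotient of $\bigoplus_\sigma\J_\sigma\otimes\R^\star(P_\sigma)$ by the span of the relations
\[
\text{(N)}\ \ [\sigma,x_if,\gamma]=[\sigma,f,\nu_i\gamma],\qquad
\text{(G)}\ \ [\tau,x^\varphi f,\gamma']=[\sigma,f,\iota_{\varphi\star}\gamma'].
\]
\item[(ii)] The map $\bigoplus_\sigma(\LL_\sigma\otimes\R^\star(P_\sigma))^{\Aut(\sigma)}\to\logR^\star(X,D)$ is an isomorphism.
\item[(iii)] A log Chow class is zero, respectively tautological, if and only if all its moments are.
\end{enumerate}
\end{theorem}

For the Chow system, the theorem supplies the relations among the generators of $\logCH^\star(X,D)$ found in \cite[Theorem 2]{PRSS}.

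The shape of (ii) has several precedents. The spaces $\LL_I$ are direct limits of Stanley's local face modules \cite{Stanley}. Such modules are the multiplicities in the decomposition theorem for fans \cite{BBFK1,BL} and for the cohomology of toric morphisms \cite{dCMM}; Proposition \ref{PPdec} below is a version of the former for cone stacks. Chow decompositions for wonderful blowups are due to Li \cite{Li}. Our proof of independence adapts the use of intersection forms for semismall maps in \cite{dCM}. In genus 1, we rely on Petersen's theorem \cite{Petersen}, and we use tropical cross ratios as local linear functions in the manner of \cite{CGM}.

Section \ref{curves} deduces Theorems \ref{main}--\ref{mu} from Sections \ref{pp} and \ref{pairs}, which do not depend on it.

\section{The moduli spaces of curves}\label{curves}

\subsection{Relations in all genera}
Theorem \ref{main} is Theorem \ref{general} for the standard tautological system, since $\nu_e=-\psi_h-\psi_{h'}$.

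\begin{proof}[Proof of Theorem \ref{relations}]
(i) The quotient of $\mathsf{logS}^\star_{g,n}$ by the elements $F\otimes\rho$ is
\[
\bigoplus_\Gamma\PP_\star(\Sigma_\Gamma)\otimes_{\sPP^\star(\Sigma_\Gamma)}\R^\star(\Mbar_\Gamma),
\]
where (N) holds. Modulo (T), this space is spanned by $\bigoplus\J_\Gamma\otimes\R^\star(\Mbar_\Gamma)$, by Lemma \ref{expand}. Now apply Theorem \ref{main}(i).

(ii) Let $\Gamma$ have $k$ vertices. Cut all its edges into legs, and join each vertex by a new edge to a new genus 0 vertex carrying two further legs. The resulting tree $\Gamma^*$ has genus $g'=\sum g(v)$ and $n'=n+2|E(\Gamma)|+2\le6g-4+3n$ legs. Let $\pi:\Mbar_{\Gamma^*}\to\Mbar_\Gamma$ forget the new vertex and the new half-edges. Let $\mathsf p=\psi_1^{k-1}$ be the point class of the factor $\Mbar_{0,k+2}$. The formula
\[
\Theta(\gamma)=\iota_{\Gamma^*\star}(\mathsf p\cdot\pi^\star\gamma)
\]
makes sense both on strata algebras and in Chow.

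Every edge of $\Gamma^*$ has markings on both sides. A stable curve has at most one separating node of such a type: two would cut out nested subcurves with an unstable chain between them. Hence $\iota_{\Gamma^*}$ is a closed embedding. The $\psi$ classes of the new vertex are annihilated by $\mathsf p$, so the self-intersection formula and the dilaton equation give
\[
\pi_\star\iota_{\Gamma^*}^\star\Theta(\gamma)=\prod_v\big(2-2g(v)-n(v)\big)\cdot\gamma .
\]
The factor is nonzero, so $\Theta$ is injective in Chow.

(iii) Write $\Mbar_\Gamma=Y\times Y'$, where $Y'$ is a single factor and the factors of $Y$ have genus at most 1. The tensor product of the tautological rings of the factors of $Y$ has a perfect pairing \cite{Petersen}. Let $y_a$ be a basis. If $\sum y_a\times y'_a=0$, then multiplying by the dual basis and pushing forward to $Y'$ gives $y'_a=0$ for all $a$.
\end{proof}

\subsection{Kernel and cokernel of $\mu_{g,n}$}
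We use two known results.

First, $H^2(\Mbar_{g,n})$ is spanned by $\lambda_1$, the $\psi$ classes and the boundary divisors. The boundary divisors are independent for $g\ge1$, and the $\psi$ classes are independent modulo $\lambda_1$ and the boundary for $g\ge2$ \cite{AC}.

Second, for $n\ge1$, a monomial in $\kappa$ and $\psi$ classes of degree at least $\max(g,1)$ is a pushforward of tautological classes from the boundary \cite[Proposition 2]{FP}.

\begin{proof}[Proof of Theorem \ref{mu}]
Tensor the decomposition of Proposition \ref{PPdec} with $\R^\star(\Mbar_{g,n})$ and compare with Theorem \ref{main}(ii). By the projection formula, $\mu_{g,n}$ becomes the direct sum of the maps $(\mathrm{id}_{\LL_\Gamma}\otimes\mu_\Gamma)^{\Aut(\Gamma)}$. This proves the first claim. Graphs with at most one edge do not contribute to the kernel or cokernel: $\mu_\Gamma$ is the identity for the trivial graph, and $\LL_\Gamma=0$ if there is one edge.

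\emph{Injectivity.} The case $g=0$ is \cite[Theorem 1]{PRSS}, and $\Mbar_{1,1}$ has no graph with two edges. In all other cases, take $\Gamma$ with $3g-3+n\ge2$ edges, so that $\Mbar_\Gamma$ is a point. As $\sPP^1(\Sigma_{g,n})\to\R^1(\Mbar_{g,n})$ is injective, $\sPP^1(\Sigma_\Gamma)$ injects into the source of $\mu_\Gamma$. Thus $1\otimes\sum_ex_e$ is a nonzero invariant element of $\ker\mu_\Gamma$. By Lemma \ref{orthant}(iii), $\ker\mu_{g,n}$ is infinite dimensional in degree 2.

\emph{Failure of surjectivity.} Let $\Gamma$ be the chain of three vertices of genera $(g-3,2,1)$ if $g\ge5$, and $(2,2,0)$ if $g=4$ and $n\ge2$. Place all markings on the last vertex. Then $\Aut(\Gamma)$ is trivial. Let $(h,h')$ be the first edge. Both its vertices have genus at least 2, so the coefficient of $\psi_h$ minus the coefficient of $\psi_{h'}$ is a well-defined nonzero functional on $\R^1(\Mbar_\Gamma)$.

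In degree 1, the image of $\mu_\Gamma$ is spanned by boundary divisors, $\sum_v\lambda_{1,v}$, the $\psi$ classes of the legs, and the two classes $\nu_e$. The functional vanishes on all of them. So $\operatorname{coker}\mu_{g,n}$ contains the infinite dimensional space $\LL^1_\Gamma$ in degree 2.

\emph{Surjectivity.} Assume $g\le3$, or $g=4$ and $n\le1$. Let $\Gamma$ have at least two edges. Then no edge joins two distinct vertices of genus $\ge2$, and no vertex of genus $\ge3$ has a loop. Indeed, such an edge together with its vertices would have genus 4. The rest of $\Gamma$ would consist of rational tails, which need at least two markings.

We show that $[\Gamma,f,\gamma]$ lies in the image for all $f\in\J_\Gamma$, by descending induction on the number of edges. By (G) and induction, we may take $\gamma$ in the quotient $\overline\R$ of $\R^\star(\Mbar_\Gamma)$ by tautological classes pushed forward from the boundary. By (G) again, we may average $\gamma$ over the group generated by the flips of loops, which fixes $f$. The invariants of this group in $\overline\R$ are generated by the invariants at the individual vertices, which are as follows.

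Vertices of genus at most 1 contribute only constants. In particular, for a half-edge $h$ at a vertex of genus $\ge2$ which is not in a loop, $\psi_h$ is either a restriction from $\Mbar_{g,n}$ or equal to $-\nu_e$ in $\overline\R$. A vertex of genus 2 contributes only in degrees 0 and 1, and $\kappa_1=\sum\psi_h$ there. So its invariants are generated by the preceding classes and the $\nu_e$ of its loops. If $v$ has genus $\ge3$, then it has no loops and all other vertices have genus at most 1, so $\kappa_{j,v}=\iota_\Gamma^\star\kappa_j$ in $\overline\R$.

We are therefore reduced to $\gamma=\iota_\Gamma^\star a\cdot q(\nu_e)$, with $a$ tautological and $q$ a polynomial. In that case $[\Gamma,f,\gamma]=\mu_{g,n}\big(a\otimes\iota_{\Gamma\star}(q(x_e)f)\big)$.
\end{proof}

\subsection{A presentation in genus 1}
The map $\Phi^{\log}:\PP^\star(\Sigma_{1,n})\to\logR^\star(\Mbar_{1,n})$ is surjective \cite[Proposition 20]{PRSS}. We must show that its kernel is $\mathcal I$. By Lemma \ref{courant}, the ideal $\mathcal I$ contains the products (a) and (b) for $f$ of any degree.

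\subsubsection{The relations hold}
\begin{lemma}\label{valid}
$\Phi^{\log}(\mathcal I)=0$.
\end{lemma}
\begin{proof}
Getzler's relation holds in Chow by \cite{Pan}. A piecewise linear function $f$ defines the divisor $\sum f(\rho)D_\rho$ on a smooth log blowup, the sum being over the rays. In case (a), each $D_\rho$ which occurs lies over the boundary point of $\Mbar_{1,1}$. Since $\ell$ is pulled back from $\Mbar_{1,1}$, we get $\ell\cdot D_\rho=0$.

For (b), let $B$ be the blowup of $\Mbar_{1,2}$ at the point whose graph is a cycle with two edges. Omit the indices $i,j$. The functions $\ell,d,m$ define on $B$ the pullbacks of $\delta_{\rm irr}$ and $\delta_{0,\{1,2\}}$ and the exceptional divisor, so
\[
\ell^2=\ell m=dm=0,\qquad \ell d=\tfrac12,\qquad d^2=-\tfrac1{24},\qquad m^2=-\tfrac12 .
\]
Therefore $w\cdot d=0$ and $w\cdot(\ell-2m)=0$. The divisors of $d$ and $\ell-2m$ are smooth curves with coarse space $\mathbb P^1$, so $w$ restricts to zero in the Chow group of each. If $\rho\not\subset Z_{ij}$, then $D_\rho$ maps into one of these curves. Hence $w_{ij}\cdot D_\rho=0$.
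\end{proof}

\subsubsection{Reduction to linear functions on stars}
Let $V_\Gamma\subset\sPP^1(\Sigma_\Gamma)$ be the kernel of $\Phi_\Gamma$ in degree 1. In genus 0 and 1, each $\psi_h$ is a combination of boundary divisors \cite{AC}. The standard expressions correspond to the following functions $\bar\psi_h$ of the tropical curve at the vertex of $h$. In genus 1, $\bar\psi_h$ is $\ell/12$ plus the distance from the base of $h$ to the core. In genus 0, it is the distance from the base of $h$ to the path joining two other fixed half-edges.

The only linear relations among boundary divisors are the WDVV relations in genus 0. So $V_\Gamma$ is spanned by the WDVV functions at the genus 0 vertices and by
\[
u_e=x_e+\bar\psi_h+\bar\psi_{h'},\qquad e=(h,h')\in E(\Gamma).
\]

\begin{lemma}\label{reduce}
The kernel of $\Phi^{\log}$ is spanned by multiples of the $\mathsf G_S$ and by the functions $\iota_{\Gamma\star}(Fu)$ with $F\in\PP_\star(\Sigma_\Gamma)$ and $u\in V_\Gamma$.
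\end{lemma}
\begin{proof}
By Proposition \ref{PPdec} and Theorem \ref{main}(ii), the kernel is spanned by functions $\iota_{\Gamma\star}(f\theta)$ with $f\in\J_\Gamma$ and $\theta\in\ker\Phi_\Gamma$.

Let $x^\Gamma$ be the product of all edge lengths of $\Gamma$. For $\varphi:\Gamma'\to\Gamma$, define $\varphi_!:\sPP^\star(\Sigma_{\Gamma'})\to\sPP^\star(\Sigma_\Gamma)$ by $x^\Gamma\varphi_!\eta=\varphi_\star(x^{\Gamma'}\eta)$. Then
\begin{equation}\label{shriek}
\Phi_\Gamma(\varphi_!\eta)=\iota_{\varphi\star}\Phi_{\Gamma'}(\eta),\qquad
\iota_{\Gamma\star}(f\cdot\varphi_!\eta)=\iota_{\Gamma'\star}(fx^\varphi\eta).
\end{equation}
Lemma \ref{expand}, applied to $x^\Gamma\theta$, writes $\theta$ as a combination of terms $\varphi_!\eta$, with $\eta$ a monomial in the edge lengths of $\Gamma'$. If $\eta=x_e\eta'$, substitute $x_e=u_e-\bar\psi_h-\bar\psi_{h'}$. The first term gives $\varphi_!(u_e\eta')$. The others give terms $\varphi'_!\eta'$ for graphs with one more edge. By induction on the degree of $\eta$,
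\[
\theta=\sum c_\varphi\,\varphi_!(1)+\big(\text{terms }\varphi_!(u\eta)\text{ with }u\in V_{\Gamma'}\big).
\]
Applying $\Phi_\Gamma$ shows that $\sum c_\varphi\iota_{\varphi\star}(1)=0$ is a relation among the strata classes of $\Mbar_\Gamma$.

In genus 0 and 1, the linear relations among strata classes in cohomology are spanned by those obtained as follows: pull back the WDVV or Getzler relation along four half-edges at a vertex of a graph, and push forward by the gluing map \cite[Theorem 7.3]{KM}, \cite{Petersen}. By the K\"unneth formula, the same is true on $\Mbar_\Gamma$. The correspondence between strata and functions commutes with gluing and with forgetful pullback. So $\sum c_\varphi\varphi_!(1)$ is a combination of terms $\varphi_!(u)$ with $u\in V_{\Gamma'}$ and terms $\varphi_!(\mathsf G')$. Here $\mathsf G'$ is Getzler's function for four half-edges at the genus 1 vertex of $\Gamma'$.

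Choose one marking beyond each of these half-edges, forming a set $S$. Then $\mathsf G'$ is the pullback of $\mathsf G_S$. The second formula of \eqref{shriek} finishes the proof.
\end{proof}

\subsubsection{Cross ratios}
For distinct ends $p,q,r,s$ of a metric tree, the \emph{cross ratio} is the signed length of the overlap of the paths from $p$ to $q$ and from $r$ to $s$. Fix an end $o$ and a height function increasing at unit speed away from $o$. Let $H(p,q)$ be the height of the branch point of $p,q,o$. The cross ratio equals
\begin{equation}\label{cross}
H(p,r)+H(q,s)-H(p,s)-H(q,r),
\end{equation}
where terms with $o$ as an argument are omitted. The coefficients always sum to zero.

A WDVV function is a cross ratio. So is $u_e$ when both vertices of $e$ have genus 0, since it is the distance between two paths on opposite sides of $e$. Here we work in the universal cover of the tropical curve and represent a half-edge by an end lying beyond it.

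\begin{lemma}\label{tree}
If $\Gamma$ is a tree, every $u\in V_\Gamma$ is a combination of functions $w_{ij}$ with $i$ and $j$ on the same rational tail of $\Gamma$.
\end{lemma}
\begin{proof}
In a given tail, let $o$ be the root, and let the height be the distance to the core. Then $H(i,j)=d_{ij}$ and $w_{ij}=\ell+12d_{ij}$, so \eqref{cross} is a combination of the $w_{ij}$. For the edge attaching the tail, $u_e=w_{ij}/12$, where $i$ and $j$ lie beyond the two half-edges chosen to define $\bar\psi$ on the genus 0 side.
\end{proof}

If $\Gamma$ has a cycle, then $\Sigma_\Gamma$ is a cone complex containing $\sigma_\Gamma=\RR_{\ge0}^{E(\Gamma)}$. The group $\Aut(\Gamma)$ is trivial unless the cycle has one or two edges. In those cases it is generated by the reflection of the cycle.

\begin{lemma}\label{cycle}
Let $\Gamma$ have a cycle, let $z$ lie in the relative interior of $\sigma_\Gamma$, and let $u\in V_\Gamma$ be invariant under the stabilizer of $z$ in $\Aut(\Gamma)$. Then, near $z$ in $\Sigma_\Gamma$, the function $u$ is a linear combination of $\ell$ and of the $w_{ij}$ with $z\notin Z_{ij}$.
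\end{lemma}
\begin{proof}
Let $W$ be the span of these germs. Orient the cycle, so that the universal cover has an axis $\RR$. For a lift $p$ of a marking, let $t_p$ be the point where the path from $p$ meets the axis. Put $t_{pq}=t_p-t_q$, and let $d_{pq}$ be the length of the common part of the two paths. With $o=-\infty$, we have
\[
H(p,q)=\min(t_p,t_q)+d_{pq}=c_{pq}+\tfrac12(t_p+t_q),\qquad c_{pq}=d_{pq}-\tfrac12|t_{pq}|.
\]
Every half-edge has a lifted marking beyond it. So by \eqref{cross}, $u$ is a combination of the $c_{pq}$. Let $p\ne q$ lift $i,j$. Near $z$, the following hold.
\begin{enumerate}
\item[(1)] If $t_{pq}(z)=0$, then $i\ne j$, $z\notin Z_{ij}$, and $c_{pq}=(w_{ij}-\ell)/12\in W$.
\item[(2)] If $t_{pq}(z)\ne0$, then $c_{pq}=\pm t_{pq}/2$.
\item[(3)] If $t_{pq}(z)\notin\frac12\ell(z)\mathbb Z$, then $i\neq j$, $z\notin Z_{ij}$, $d_{ij}=0$, and $t_{pq}\in\pm m_{ij}+\mathbb Z\ell$. So $t_{pq}\in W$.
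\end{enumerate}
Suppose some pair satisfies (3). For a pair $(r,s)$ which does not, there is then a lift $p$ such that $(r,p)$ and $(p,s)$ both do. Hence $t_{rs}=t_{rp}+t_{ps}\in W$, and so $u\in W$.

Suppose no pair satisfies (3). By stability, every vertex of the cycle is the foot of a marking. So the cycle has one edge, or two edges of equal length at $z$, and the reflection fixes $z$. Write $t_{pq}(z)=k_{pq}\ell(z)$ with $k_{pq}\in\frac12\mathbb Z$. The reflection preserves the underlying curve and reverses the orientation. It therefore fixes $W$ and negates each germ $t_{pq}-k_{pq}\ell$. By (1) and (2), $u$ is the sum of an element of $W$ and a combination of these germs. Since $u$ is invariant, the second summand is zero.
\end{proof}

\subsubsection{Proof of Theorem \ref{genusone}}
By Lemmas \ref{valid} and \ref{reduce}, it remains to show that $\iota_{\Gamma\star}(Fu)\in\mathcal I$ for $F\in\PP_\star(\Sigma_\Gamma)$ and $u\in V_\Gamma$.

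If $\Gamma$ is a tree and $i,j$ lie on the same tail, then $\iota_{\Gamma\star}F$ vanishes where $d_{ij}=0$. So $\iota_{\Gamma\star}(Fw_{ij})=w_{ij}\,\iota_{\Gamma\star}F\in\mathcal I$, and Lemma \ref{tree} settles this case.

For graphs with a cycle, we use descending induction on the number of edges. If $F$ vanishes on $\sigma_\Gamma$, Lemma \ref{expand} writes it as a sum of pushforwards from graphs $\Gamma'$ with more edges. Since $V_\Gamma$ pulls back into $V_{\Gamma'}$, the claim holds for such $F$. Hence $\iota_{\Gamma\star}(Fu)$ modulo $\mathcal I$ depends only on $u$ and $f=F|_{\sigma_\Gamma}\in\J_\Gamma$, and it is an $\Aut(\Gamma)$-invariant bilinear expression in them. We may therefore assume that $u$ is invariant, or that both $u$ and $f$ are anti-invariant under the reflection.

Let $Z$ be the boundary of $\sigma_\Gamma$ in the first case. In the second, add to it the fixed locus of the reflection in $\sigma_\Gamma$. Then $f$ vanishes on $Z$. Choose a simplicial subdivision of $\Sigma_\Gamma$ on which the $w_{ij}$ are strict, the preimages of the $Z_{ij}$ are subcomplexes, and the conclusion of Lemma \ref{courant} holds for $f$ and $Z$ on $\sigma_\Gamma$. Then $f$ is the restriction of a sum
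\[
\sum\phi_\rho F_\rho,\qquad \rho\subset\sigma_\Gamma,\ \ \rho\not\subset Z,
\]
where the $\phi_\rho$ are Courant functions on $\Sigma_\Gamma$. Each $\phi_\rho$ lies in $\PP_\star(\Sigma_\Gamma)$, so we may take $F=\phi_\rho F_\rho$.

Lemma \ref{cycle} applies at a nonzero point of $\rho$. The identity it provides is between functions which are linear on each cone. So it holds on all cones containing $\rho$, and hence wherever $F\ne0$. We obtain
\[
\iota_{\Gamma\star}(Fu)=\Big(c\,\ell+\sum_{\rho\not\subset Z_{ij}}c_{ij}w_{ij}\Big)\cdot\iota_{\Gamma\star}F .
\]
The function $\iota_{\Gamma\star}F$ vanishes on $\{\ell=0\}$ and on each $Z_{ij}$ occurring in the sum. The right side therefore lies in $\mathcal I$, and the presentation is proved.

The source of $\mu_{1,n}$ is a quotient of $\PP^\star(\Sigma_{1,n})$ in which the $\mathsf G_S$ vanish, so (a) and (b) generate $\ker\mu_{1,n}$. For $n\ge2$, the ideal $\mathcal I$ is zero in degrees below 2 and, by Theorem \ref{mu}, infinite dimensional in degree 2. So it is not finitely generated.\qed

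\section{Piecewise polynomials}\label{pp}

\subsection{Orthants}
Let $\mathcal T$ be a smooth subdivision of $\RR_{\ge0}^I$. Let $\A(\mathcal T)\subset\A_I$ and $\J(\mathcal T)\subset\J_I$ consist of the functions which are strict on $\mathcal T$. The \emph{Courant function} $\phi_\rho$ is linear on each cone, is 1 on the generator of the ray $\rho$, and is 0 on the other rays. Brion's integral \cite{Brion}
\[
\int_If=\sum_{\omega\in\mathcal T\text{ maximal}}\frac{f|_\omega}{\prod_{\rho\in\omega(1)}\phi_\rho|_\omega}
\]
is independent of $\mathcal T$. It defines a $\Q[x_I]$-linear map $\J_I\to\Q[x_I]$ of degree $-|I|$.

We use Poincar\'e duality for simplicial fans with convex support \cite{BBFK1,BBFK2}: the modules $\A(\mathcal T)$ and $\J(\mathcal T)$ are finite and free over $\Q[x_I]$, and $\int_Iff'$ is a perfect pairing between them.

Let $\epsilon_i$ be the substitution $x_i=0$, and put $e_T=\prod_{i\in T}(1-\epsilon_i)$. The $\epsilon_i$ are commuting idempotents on $\A_I$, so
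\begin{equation}\label{incl}
\A_I=\bigoplus_{T\subset I}\J_T,\qquad f=\sum_{T\subset I}e_T\big(f|_{\RR^T_{\ge0}}\big).
\end{equation}

\begin{lemma}\label{orthant}
\begin{enumerate}
\item[(i)] Multiplication gives an isomorphism $\bigoplus_{T\subset I}\LL_T\otimes\Q[x_I]\cong\A_I$.
\item[(ii)] The pairing $\LL_I^a\times\LL_I^{|I|-a}\to\Q$ given by $\int_Iff'$ is nondegenerate.
\item[(iii)] If $|I|\ge2$, then $\LL_I^1$ contains infinitely many copies of the regular representation of the symmetric group of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\mathfrak m\subset\Q[x_I]$ be the ideal of the origin. The ideal $\mathfrak m\A_I$ is stable under the $\epsilon_i$, so it is the sum of its intersections with the $\J_T$. For $i\in T$, we have $e_T(x_if)=x_ie_{T\setminus i}f$ and $e_{T\setminus i}\A_T=\J_T+\J_{T\setminus i}$. Hence
\begin{equation}\label{meet}
\J_T\cap\mathfrak m\A_I=e_T\Big(\sum_{i\in T}x_i\A_T\Big)=\sum_{i\in T}x_i(\J_T+\J_{T\setminus i}).
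\end{equation}
By \eqref{defL}, the map in (i) is an isomorphism modulo $\mathfrak m$. The module $\A_I$ is flat, being a filtered union of free modules. The graded Nakayama lemma gives (i).

(ii) Let $0\ne f\in\LL^a_I$ be strict on $\mathcal T$. By \eqref{meet}, $f\notin\mathfrak m\A(\mathcal T)$. By duality, there is $f'\in\J(\mathcal T)$ of degree $|I|-a$ with $\int_Iff'\ne0$. Write $f'=f_0+f_1$ with $f_0\in\LL_I$ and $f_1\in\mathfrak m\A_I$. Since $f\in\J_I$, the constant $\int_Iff_1$ lies in $\mathfrak m$ and so vanishes. Thus $\int_Iff_0\ne0$.

(iii) No nonzero linear function vanishes on the boundary, so $\LL^1_I=\J^1_I$. Infinitely many independent piecewise linear functions are supported in the chamber $0<x_1<\dots<x_{|I|}$. Their translates span the required copies.
\end{proof}

\subsection{Cone stacks}
Let $\Sigma$ be a smooth cone stack with finitely many cones whose zero cone has no automorphisms. Let $\Sigma_\sigma$ be the star of a cone $\sigma$. An element $F\in\PP^\star(\Sigma_\sigma)$ is a compatible family of functions $F_\chi\in\A_{\omega(1)}$, indexed by the morphisms $\chi:\sigma\to\omega$. It lies in $\PP_\star(\Sigma_\sigma)$ if each $F_\chi$ vanishes on the faces not containing $\chi(\sigma)$.

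For $\varphi:\sigma\to\tau$, the pushforward $\varphi_\star:\PP_\star(\Sigma_\tau)\to\PP_\star(\Sigma_\sigma)$ of \cite[Section 3.5]{PRSS} is the sum over fibers,
\[
(\varphi_\star F)_\chi=\sum_{\chi':\tau\to\omega,\ \chi'\varphi=\chi}F_{\chi'} .
\]
We write $\iota_{\tau\star}$ when $\sigma=0$. Let $\Aut(\varphi)$ be the group of automorphisms of $\tau$ fixing $\varphi$.

\begin{lemma}\label{expand}
Every $F\in\PP_\star(\Sigma_\sigma)$ satisfies
\[
F=\sum_{\varphi:\sigma\to\tau}\frac1{|\Aut(\varphi)|}\,\varphi_\star\big(e_{\tau(1)}F_\varphi\big),
\]
where the sum is over isomorphism classes, and $e_{\tau(1)}F_\varphi\in\J_\tau$. If $F$ is strict, these functions are polynomials.
\end{lemma}
\begin{proof}
Expand $F_\chi$ by \eqref{incl}. Only faces of $\omega$ containing $\chi(\sigma)$ contribute. Each such face determines one class $\varphi$, and it is the image of exactly $|\Aut(\varphi)|$ morphisms $\chi'$ with $\chi'\varphi=\chi$.
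\end{proof}

\begin{proposition}\label{PPdec}
The map $f\otimes\theta\mapsto\iota_{\tau\star}(f\theta)$ is an isomorphism of $\sPP^\star(\Sigma)$-modules
\[
\bigoplus_\tau\big(\LL_\tau\otimes\sPP^\star(\Sigma_\tau)\big)^{\Aut(\tau)}\ \stackrel\sim\longrightarrow\ \PP^\star(\Sigma).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{orthant}(i), a piecewise polynomial on a cone $\omega$ is uniquely a sum $\sum_{T\subset\omega(1)}t_{\omega,T}$ with $t_{\omega,T}\in\LL_T\otimes\Q[x_{\omega(1)}]$. Restriction to a face kills the terms with $T$ not in that face, and restricts the polynomial coefficients of the others. So functions on the cones $\omega$ glue to $F\in\PP^\star(\Sigma)$ if and only if, for each $\tau$, the family
\[
(\chi:\tau\to\omega)\longmapsto t_{\omega,\chi(\tau)}
\]
is an element $t_\tau$ of $\LL_\tau\otimes\sPP^\star(\Sigma_\tau)$. This element is $\Aut(\tau)$-invariant, and every invariant element arises in this way. Finally, $F=\sum_\tau|\Aut(\tau)|^{-1}\iota_{\tau\star}t_\tau$.
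\end{proof}

\begin{lemma}\label{courant}
Let $Z\neq\emptyset$ be a union of cones of a subdivision of $\Sigma$, and let $F\in\PP^\star(\Sigma)$ vanish on $Z$. Every subdivision has a simplicial refinement on which $F=\sum_{\rho\not\subset Z}\phi_\rho F_\rho$, with each $F_\rho$ a polynomial in Courant functions.
\end{lemma}
\begin{proof}
Refine so that $F$ is strict and $Z$ is a union of cones. After barycentric subdivisions, the underlying space is the cone over a simplicial complex, and a cone lies in $Z$ as soon as all its rays do. The monomials in the $\phi_\rho$ whose rays span a cone form a basis of the strict piecewise polynomials. Those with all rays in $Z$ restrict to a basis on $Z$, and the others vanish there. So the former do not occur in $F$.
\end{proof}

\section{Normal crossings pairs}\label{pairs}

\subsection{Charts}
We use the following facts from \cite{PRSS}.
\begin{enumerate}
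\item[(F1)] The Chow group of a closed reduced substack of a smooth Artin fan injects into the Chow ring of the fan. Its image consists of the strict piecewise polynomials vanishing on the complementary subcomplex. This identification defines $\Psi$, and it takes tropical pushforward to proper pushforward (Sections 3.4 and 3.5).
\item[(F2)] $P_\sigma$ is an $\Aut(\sigma)$-torsor over the normalization of the stratum closure. The Artin fan of $\Sigma_\sigma$ is \'etale over that of $\Sigma$ and smooth over that of $\sigma$ (Section 4.1.2).
\item[(F3)] Each component of $P_\sigma\times_XP_\tau$ has a finite \'etale cover by some $P_\omega$, induced by morphisms $\sigma\to\omega\leftarrow\tau$ (Section 4.2).
\item[(F4)] $\logR^\star(X,D)$ is spanned by the classes $[\sigma,F,\gamma]$ with $F\in\PP_\star(\Sigma_\sigma)$ and $\gamma\in\R^\star(P_\sigma)$. For the Chow system it equals $\logCH^\star(X,D)$ (Section 4.4 and Theorem 2).
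\end{enumerate}

A \emph{chart} with index set $I$ is an \'etale map $U\to X$ together with a smooth map $U\to[\mathbb A^I/\mathbb G_m^I]$, such that the preimages $D_i$ of the coordinate hyperplanes lie over $D$. Its \emph{center} is $P=\bigcap D_i$. By (F2), pulling back the Artin fan of $\Sigma_\sigma$ to $X$ gives a chart $U_\sigma$ with index set $\sigma(1)$ and center $P_\sigma$.

Let $f\in\J(\mathcal T)$, and let $Y\to\mathbb A^I$ be the toric modification defined by $\mathcal T$. By (F1), $f$ is a class on $[Y/\mathbb G_m^I]$ with support in the fiber over the origin. Its pushforward to the origin is $\int_If$, by Brion's formula.

Let $\widetilde X\to X$ be a sufficiently fine smooth log blowup, and denote base change by a tilde. Then the chart lifts to a map $\widetilde U\to[Y/\mathbb G_m^I]$ of smooth stacks. Refined pullback of $f$ gives
\[
\Psi(f)\in\CH_\star(\widetilde P).
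\]
For $U_\sigma$, this is the class of \cite{PRSS}, by the injectivity in (F1).

The map from $\widetilde U$ to $U\times_{[\mathbb A^I/\mathbb G_m^I]}[Y/\mathbb G_m^I]$ is a proper birational map of smooth stacks. The projection formula and smooth base change therefore give, for $p:\widetilde P\to P$,
\begin{equation}\label{push}
p_\star\Psi(f)=\Big(\int_If\Big)(\nu)\cap[P],
\end{equation}
where $\nu_i=c_1(\mathcal O(D_i)|_P)$ is substituted for $x_i$. The projection formula also shows that $\mom_f(\alpha)=p_\star(\alpha\cdot\Psi(f))$ does not depend on $\widetilde X$.

\begin{lemma}\label{hold}
The relations (N), (G) and (T) hold in $\logCH^\star(X,D)$.
\end{lemma}
\begin{proof}
(N) follows from $\Psi(x_if)=\nu_i\Psi(f)$, and (T) from (F1) and the projection formula. For (G), consider the \'etale map $U_\tau\to U_\sigma$ induced by $\varphi$. Inside the preimage of $P_\sigma$, the center $P_\tau$ is cut out transversally by the divisors whose coordinates occur in $x^\varphi$. Hence $\Psi(x^\varphi f)=\iota_\varphi^!\Psi(f)$. By the projection formula \cite[Proposition 8.1.1]{Fulton}, the pushforward of $\gamma'\cdot\iota_\varphi^!\Psi(f)$ to $\widetilde P_\sigma$ is $\iota_{\varphi\star}\gamma'\cdot\Psi(f)$.
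\end{proof}

\subsection{Moments}
At a point of $P_\sigma\times_XP_\tau$, the sets $\sigma(1)$ and $\tau(1)$ each label some local branches of $D$. The coincidences between these labels are locally constant. So each connected component $W$ determines a set $K=\sigma(1)\cup\tau(1)$ of branches, and a neighborhood of $W$ in $U_\sigma\times_XU_\tau$ is a chart with index set $K$ and center $W$. Let $p_1,p_2$ be the projections of $W$ to $P_\sigma$ and $P_\tau$.

\begin{lemma}\label{formula}
For $f\in\J_\sigma$, $f'\in\J_\tau$ and $\gamma\in\CH^\star(P_\sigma)$,
\[
\mom_{f'}[\sigma,f,\gamma]=\sum_Wp_{2\star}\Big(p_1^\star\gamma\cdot\Big(\int_Kff'\Big)(\nu)\Big).
\]
\end{lemma}
\begin{proof}
Refined intersection commutes with the finite pushforward along $\widetilde P_\sigma\to\widetilde X$. Thus $[\sigma,f,\gamma]\cdot\Psi(f')$ is the pushforward of $\gamma\cdot\Psi(f)\cdot\Psi(f')$. Here the product is formed with supports in $\widetilde U_\sigma\times_{\widetilde X}\widetilde U_\tau$, and it is supported on $\bigsqcup\widetilde W$.

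Near $\widetilde W$, both $\Psi(f)$ and $\Psi(f')$ are pulled back from $[Y/\mathbb G_m^K]$, for a fine subdivision of $\RR_{\ge0}^K$. Their product there is supported over the origin and has piecewise polynomial $ff'$. By (F1), it is the class $ff'\in\J_K$. So the contribution of $W$ is $p_1^\star\gamma\cdot\Psi(ff')$, and \eqref{push} applies.
\end{proof}

\begin{definition}
A \emph{stable family} $\M$ is a collection of subspaces $\M_\sigma\subset\CH^\star(P_\sigma)$ preserved by multiplication by the $\nu_i$ and by all $\iota_{\varphi\star}$ and $\iota_\varphi^\star$.
\end{definition}

The zero family and all tautological systems are stable. By Lemma \ref{formula} and (F3), if $\gamma\in\M_\sigma$, then all moments of $[\sigma,f,\gamma]$ lie in $\M$. The converse is the key point.

\begin{proposition}\label{detect}
Let $\M$ be a stable family, and let $t\in\bigoplus_\sigma(\LL_\sigma\otimes\CH^\star(P_\sigma))^{\Aut(\sigma)}$ have image $[t]\in\logCH^\star(X,D)$. If all moments of $[t]$ lie in $\M$, then $t\in\bigoplus_\sigma\LL_\sigma\otimes\M_\sigma$.
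\end{proposition}
\begin{proof}
Write $t=\sum t_{\sigma,a}$ with $t_{\sigma,a}\in(\LL^a_\sigma\otimes\CH^\star(P_\sigma))^{\Aut(\sigma)}$. We may discard the terms which lie in $\LL_\sigma\otimes\M_\sigma$. Suppose that some terms remain, and choose among them $t_{\tau,b}$ with $2b-|\tau|$ maximal. Let $f'\in\LL_\tau^{|\tau|-b}$.

Consider any remaining term $t_{\sigma,a}$, a function $f\in\LL_\sigma^a$, and a component $W$ as in Lemma \ref{formula}. Since $2a-|\sigma|\le2b-|\tau|$,
\[
\deg(ff')=a+|\tau|-b\ \le\ \frac{|\sigma|+|\tau|}2\ \le\ |K| .
\]
The integral $\int_K$ lowers degrees by $|K|$, so $\int_Kff'=0$ unless both inequalities are equalities. In that case $K=\sigma(1)=\tau(1)$ and $a=b$. Then $W$ dominates the strata of both $\sigma$ and $\tau$, so $\sigma=\tau$. By (F2), the components with $K=\tau(1)$ are exactly the graphs of the elements of $\Aut(\tau)$.

Write $t_{\tau,b}=\sum_kf_k\otimes\gamma_k$ with the $f_k$ linearly independent. Since this tensor is invariant, all these graphs contribute equally, and
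\[
\mom_{f'}[t]=|\Aut(\tau)|\sum_k\Big(\int_{\tau(1)}f_kf'\Big)\gamma_k .
\]
By Lemma \ref{orthant}(ii), we can choose $f'$ dual to any one of the $f_k$. So every $\gamma_k$ lies in $\M_\tau$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Let $\mathsf B$ be the quotient of $\bigoplus_\sigma\J_\sigma\otimes\R^\star(P_\sigma)$ by (N) and (G). By Lemma \ref{hold}, we have maps
\[
\bigoplus_\sigma\big(\LL_\sigma\otimes\R^\star(P_\sigma)\big)^{\Aut(\sigma)}\longrightarrow\mathsf B\longrightarrow\logR^\star(X,D).
\]
The second is surjective by (F4), Lemma \ref{expand} and (T).

For the first, let $f\in\J_\sigma$ be homogeneous. By \eqref{defL}, it is the sum of an element of $\LL_\sigma$ and terms $x_if_i$, with $f_i$ in $\J_\sigma$ or in $\J_{\sigma'}$ for the facet $\sigma'=\{x_i=0\}$. Relations (N) and (G) replace these terms by terms whose function has lower degree. By induction, $\mathsf B$ is spanned by the $\LL_\sigma\otimes\R^\star(P_\sigma)$. Relation (G) for automorphisms lets us average over $\Aut(\sigma)$. So the first map is surjective.

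The composition is injective by Proposition \ref{detect} with $\M=0$. Hence both maps are bijective, which proves (i) and (ii). By (ii) for the Chow system, every log Chow class has the form $[t]$. Part (iii) is then Proposition \ref{detect} with $\M=0$ and $\M=\R$.\qed

\subsection{Cohomology and duality}
Moments also detect homological and numerical triviality. Let $K_\sigma\subset\Aut(\sigma)$ be the subgroup acting trivially on the rays.

\begin{corollary}
Let $X$ be proper. The ring $\logR^\star(X,D)$ injects into log cohomology, or has a nondegenerate intersection pairing, if and only if $\R^\star(P_\sigma)^{K_\sigma}$ has the corresponding property for every $\sigma$ with $|\sigma|\ne1$. In particular, $\logR^\star(\Mbar_{1,n})$ has both properties.
\end{corollary}
\begin{proof}
Let $\M_\sigma\subset\R^\star(P_\sigma)$ be the homologically trivial classes, or the radical of the pairing. Both families are stable. The maps $\gamma\mapsto[\sigma,f,\gamma]$ and $\mom_f$ are induced by the correspondence $\Psi(f)$ and its transpose. They therefore preserve homological triviality and are adjoint for the pairings.

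By Proposition \ref{detect}, the homologically trivial part, or the radical, of $\logR^\star(X,D)$ is $\bigoplus_\sigma(\LL_\sigma\otimes\M_\sigma)^{\Aut(\sigma)}$. Summands with $|\sigma|=1$ are zero. By Lemma \ref{orthant}(iii), any other summand vanishes exactly when $\M_\sigma^{K_\sigma}=0$. The last claim follows from \cite{Petersen}.
\end{proof}

\end{document}
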